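\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defn}[lem]{Definition}
\newtheorem{eg}[lem]{Example}
\newtheorem{assum}[lem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\capac}{Cap}

\begin{document}
\title{On Simultaneous Maximizers Of The KPZ Fixed Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a capacity argument we prove that, almost surely, there is no time at which the KPZ fixed point attains its maximum at four points. Dauvergne showed that three maximizers occur, that five do not, and that the times with four form a set of dimension zero. Whether this set is empty was left open. For the stationary process we bound the probability of coming within $\epsilon$ of a fourfold tie by $C/\log(1/\epsilon)$. Absolute continuity then excludes exact ties for general initial conditions. The result holds for local maxima and for tilted profiles: simultaneously over all times and all members of an $m$-parameter Lipschitz family of tilts, at most $m+3$ local maxima share a height.
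\end{abstract}

\section{Introduction and Main Results}
Let $\LL$ be the directed landscape of \cite{DOV}. Given an initial condition $h_0$ (subject to Assumption~\ref{ass:inputs} below) we study the KPZ fixed point \cite{MQR,NQR},
\begin{equation}\label{eqn:fixed_point}
h_t(y)=\sup_{x\in\R}\{h_0(x)+\LL(x,0;y,t)\},\qquad t>0,\ y\in\R.
\end{equation}
Our main result, Theorem~\ref{thm:no_ties}, is that \emph{fourfold ties} do not occur. With probability one, there is no $t>0$ for which $h_t$ has four local maxima of equal height. More generally, if $(g_\theta)_{\theta\in\R^m}$ is a locally Lipschitz family of functions, then there is no pair $(t,\theta)$ for which $h_t+g_\theta$ has $m+4$ local maxima of equal height. Theorem~\ref{thm:capacity} is a quantitative version for the stationary process, with the rate $1/\log(1/\epsilon)$.

The motivation comes from random growth and directed polymers. The KPZ fixed point is the scaling limit of the height function in the KPZ universality class, and its maximizers are the endpoints of the optimal polymers with a free end. Johansson \cite{Joh} conjectured that, for the narrow wedge initial condition, the maximizer at a fixed time is unique. Proofs were given in \cite{CH,MFQR,Pim}. As time varies the endpoint jumps, and uniqueness fails at exceptional times. Let $\mathcal T_j$ be the set of times at which $h_t$ has exactly $j$ maximizers.

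Corwin, Hammond, Hegde and Matetski \cite{CHHM} proved, for a class of decaying initial conditions, that the times of nonuniqueness have Hausdorff dimension $2/3$ on the event that there are any. They also made predictions about larger numbers of maximizers. Dauvergne \cite{Dau} then proved that, for initial conditions which guarantee a maximum at all times, almost surely
\[
\dim\mathcal T_2=\tfrac23,\qquad \dim\mathcal T_3=\tfrac13,\qquad \dim\mathcal T_4=0,
\]
the sets $\mathcal T_2$ and $\mathcal T_3$ are dense, and there are never five or more maximizers. This leaves undecided whether $\mathcal T_4$ is empty, and we know of no later work that decides it. The case is critical. At a fixed time, four separated maxima agree to within $\epsilon$ with probability of order $\epsilon^3$, while the heights move by $\epsilon$ in a time of order $\epsilon^3$. The two exponents cancel in a first moment bound. We show that $\mathcal T_4=\emptyset$, so that the largest number of maximizers ever seen is exactly three.

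We follow the strategy by which Itkin and Larsson \cite{IL} exclude triple collisions of rank-based diffusions, which is also a critical tie problem. They estimate the capacity of the collision set relative to an explicit reference measure, using a logarithmic cutoff. They then use absolute continuity of the transition function to reach every starting point. Here the competing particles are the heights of separated local maxima, the reference measure is Wiener measure, and absolute continuity is a theorem of Sarkar and Vir\'ag \cite{SV}. No symmetric Dirichlet form is available, so we obtain the logarithm from a potential instead of a cutoff. We show that, after a near tie, each of about $\log(1/\epsilon)$ scales makes a comparable contribution to the expected time spent near a tie.

Bounding a hitting probability by a ratio of occupation times is classical. For critical polarity results in the Gaussian setting see \cite{MT,Tal,DMX}. The idea of working only at favourable scales is from \cite{Tal,DMX}. The KPZ fixed point is not Gaussian, and the main task is to bound the density of its future maxima from below, uniformly over the profiles that can be present at an exceptional time. We do this through log-concavity of distribution functions, a standard tool for Gaussian suprema \cite{Bor,Lif} which survives the limit from Brownian last passage percolation.

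Section~\ref{sec:landscape} states the results we use and proves some a priori bounds. Section~\ref{sec:scale} estimates the probability of returning to a near tie at one scale. Section~\ref{sec:ties} contains the capacity bound and the main theorem, and Section~\ref{sec:applications} gives applications. In Section~\ref{sec:conclusion} we discuss what the method leaves open.

\subsection{Notation}
We write $\mu$ for the law of two-sided Brownian motion with variance parameter $2$, vanishing at the origin. Under $\P_\mu$ the function $h_0$ has law $\mu$ and is independent of $\LL$. For $f:\R\to\R$ and a compact set $K$ we put
\[
\|f\|_K=\sup_K|f|,\qquad \|f\|_*=\sup_{x\in\R}\frac{|f(x)-f(0)|}{1+x^2}.
\]
A function on $\R$ is said to belong to a subset of $C(K)$ if its restriction does. The space $\R^0$ is a single point of unit mass. The letters $c,C$ denote positive constants that may change from line to line. They may depend on the data fixed at the start of Section~\ref{sec:landscape} and on the auxiliary parameters $p,\gamma,T,\Lambda$.

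\section{The Directed Landscape and Localization}\label{sec:landscape}
Fix an integer $m\ge0$ and set
\[
k=m+4.
\]
A reader interested only in $\mathcal T_4$ may take $m=0$ and $g=0$ throughout.

\begin{assum}\label{ass:inputs}
The function $h_0:\R\to[-\infty,\infty)$ is upper semicontinuous, is not identically $-\infty$, and satisfies $\limsup_{|x|\to\infty}h_0(x)/x^2\le0$. The function $(\theta,y)\mapsto g_\theta(y)$ is deterministic and locally Lipschitz on $\R^m\times\R$.
\end{assum}

Fix $\rho>0$ and nondegenerate compact intervals $I_1,\dots,I_k$, listed from left to right. Let $J_i$ and $K_i$ be the closed neighbourhoods of $I_i$ of radii $\rho$ and $2\rho$. We require the $K_i$ to be pairwise disjoint and put $K=\bigcup_iK_i$. Fix a closed ball $\Theta\subset\R^m$ and let $\Theta'$ be its closed $1$-neighbourhood. Choose $\ell\ge1$ such that
\[
|g_\theta(x)-g_{\theta'}(y)|\le\ell(|\theta-\theta'|+|x-y|)
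\]
for $\theta,\theta'\in\Theta'$ and $x,y$ in the convex hull of $K$. For $\varphi\in C(K)$ define
\[
\Delta(\varphi)=\max_K\varphi-\min_i\max_{I_i}\varphi,\qquad
D(\varphi)=\max_{i,j}\Big|\max_{J_i}\varphi-\max_{J_j}\varphi\Big|.
\]
Then $D\le\Delta$. Both functionals are $2$-Lipschitz for $\|\cdot\|_K$ and are unchanged when a constant is added to $\varphi$. The set of ties and its neighbourhoods are
\begin{equation}\label{eqn:tie_set}
B=\Big\{f\in C(K):\min_{\theta\in\Theta}\Delta(f+g_\theta)=0\Big\},\qquad
U_\epsilon=\Big\{f\in C(K):\min_{\theta\in\Theta}\Delta(f+g_\theta)<\epsilon\Big\}.
\end{equation}
The set $B$ is closed and $U_\epsilon$ is open.

We next recall Brownian last passage percolation. Let $b_0,b_1,\dots$ be independent standard two-sided Brownian motions. Given $s>0$, $x,y\in\R$ and a large integer $n$, a \emph{path from $x$ to $y$} is a sequence
\[
2xn^{-1/3}=z_0\le z_1\le\dots\le z_{\lfloor sn\rfloor+1}=s+2yn^{-1/3}.
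\]
The path occupies $[z_j,z_{j+1}]$ on line $j$. A point $z$ on line $j$ has \emph{rescaled position} $n^{1/3}(z-j/n)/2$ and \emph{rescaled time} $j/n$. Maximizing over paths from $x$ to $y$, set
\begin{equation}\label{eqn:LPP}
\LL_n^s(x,y)=n^{1/6}\Big(\max\sum_{j=0}^{\lfloor sn\rfloor}\big(b_j(z_{j+1})-b_j(z_j)\big)-2s\sqrt n-2(y-x)n^{1/6}\Big).
\end{equation}
The following three theorems are all that our proofs use about $\LL$ and $h$.

\begin{thm}[\cite{DOV}]\label{thm:landscape}
The directed landscape is a random continuous function on $\{(x,t;y,t'):t<t'\}$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Its restrictions to time intervals with disjoint interiors are independent. Almost surely, $\LL(x,t;z,t'')=\max_y\{\LL(x,t;y,t')+\LL(y,t';z,t'')\}$ for all $x,z$ and all $t<t'<t''$.
\item Its law is invariant under translations of space and time, and under the rescaling $\sigma^{-1}\LL(\sigma^2x,\sigma^3t;\sigma^2y,\sigma^3t')$ for $\sigma>0$. The variable $\chi=\LL(0,0;0,1)$ has the GUE Tracy--Widom law, which is unbounded above.
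\item There is a random variable $\Xi$ with $\P(\Xi>a)\le Ce^{-ca^{3/2}}$ such that, for all $u=(x,t;y,t+s)$ with $s>0$,
\[
\Big|\LL(u)+\frac{(x-y)^2}{s}\Big|\le\Xi\,s^{1/3}\log^{4/3}\Big(\frac{2(|u|+2)}{s}\Big)\log^{2/3}(|u|+2).
\]
\item For fixed $s$, the function $\LL_n^s$ converges in law to $\LL(\cdot,0;\cdot,s)$, uniformly on compact sets. For fixed $x,y$ there is almost surely a unique geodesic from $(x,0)$ to $(y,s)$, that is, a continuous path along which $\LL$ is additive. The rescaled optimal paths in \eqref{eqn:LPP} converge to it in law, uniformly.
\end{enumerate}
\end{thm}

\begin{thm}[Invariance \cite{MQR,NQR}]\label{thm:invariance}
Under $\P_\mu$, the function $h_t-h_t(0)$ has law $\mu$ for every $t\ge0$.
\end{thm}

\begin{thm}[Absolute continuity \cite{SV}]\label{thm:abs_continuity}
Let $h_0$ satisfy Assumption~\ref{ass:inputs}. For all $t,R>0$, the law of $h_t-h_t(0)$ on $[-R,R]$ is absolutely continuous with respect to the corresponding marginal of $\mu$.
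\end{thm}

By Theorem~\ref{thm:landscape}(i),
\begin{equation}\label{eqn:markov}
h_{t+s}(y)=\sup_x\{h_t(x)+\LL(x,t;y,t+s)\},
\end{equation}
and the landscape after time $t$ is independent of $(h_r)_{r\le t}$. We use part (iii) in a weaker form. For $\gamma\in[0,1/3)$ and $T<\infty$ there is a constant multiple $\Gamma$ of $\Xi$ such that
\begin{equation}\label{eqn:shape}
\Big|\LL(x,t;y,t+s)+\frac{(x-y)^2}{s}\Big|\le\Gamma s^\gamma(1+|x|+|y|)^{1/2},\qquad 0\le t<t+s\le T.
\end{equation}
Unless stated otherwise we take $\gamma=0$. We also need a quantity that depends only on the landscape after time $t$, namely
\[
\Gamma_t=\sup_{x,y\in\R,\ 0<s\le1}\frac{|\LL(x,t;y,t+s)+(x-y)^2/s|}{1+x^2+y^2}.
\]
By \eqref{eqn:shape}, $\sup_{0\le t\le T}\Gamma_t$ has moments of all orders for every $T$.

\begin{lem}[Localization]\label{lem:localization}
There is $c_0\in(0,1]$ with the following property. If $a\ge1$, $f$ is continuous, $\|f\|_*\le a$, $\Gamma_t\le a$ and $0<s\le c_0/a$, then
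\[
\sup_x\{f(x)+\LL(x,t;y,t+s)\}=\max_{|x-y|\le\rho}\{f(x)+\LL(x,t;y,t+s)\},\qquad y\in K.
\]
\end{lem}
\begin{proof}
If $y\in K$ and $|x-y|\ge\rho$, then $1+x^2+y^2\le C(x-y)^2$. Hence
\[
f(x)+\LL(x,t;y,t+s)-f(y)-\LL(y,t;y,t+s)\le(Ca-s^{-1})(x-y)^2.
\]
The right side is negative if $c_0$ is small enough.
\end{proof}

\begin{lem}\label{lem:apriori}
\begin{enumerate}[label=(\roman*)]
\item Under Assumption~\ref{ass:inputs}, almost surely $(t,y)\mapsto h_t(y)$ is continuous on $(0,\infty)\times\R$ and $t\mapsto\|h_t\|_*$ is locally bounded on $(0,\infty)$.
\item Under $\P_\mu$, the variable $M=1+\sup_{0\le t\le1}(\|h_t\|_*+\Gamma_t)$ has moments of all orders.
\item Let $\gamma\in(0,1/3)$. Under $\P_\mu$, the variable $H_t=\sup_{0<s\le1}s^{-\gamma}\|h_{t+s}-h_t\|_K$ has moments of all orders, and its law does not depend on $t$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $t\in[1/T,T]$. We have $h_0(x)\le C+x^2/(4T)$ and $(x-y)^2\ge x^2/2-y^2$. So \eqref{eqn:shape} gives
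\[
h_0(x)+\LL(x,0;y,t)\le C-\frac{x^2}{4T}+\frac{y^2}{T}+\Gamma(1+|x|+|y|)^{1/2}.
\]
Using one point at which $h_0$ is finite, we also get $h_t(y)\ge-C(1+\Gamma)(1+y^2)$. These inequalities bound $\|h_t\|_*$ on $[1/T,T]$. They also show that, for bounded $y$, the supremum in \eqref{eqn:fixed_point} can be restricted to a compact set of $x$. Continuity of $h$ then follows from that of $\LL$.

(ii) The variable $A=1+\Gamma+\sup_x|h_0(x)|/(1+|x|)$ has all moments. For $t\le1$, taking $x=y$ for the lower bound and writing $z=|x-y|$ for the upper bound,
\[
-CA(1+|y|)\le h_t(y)\le\sup_{z\ge0}\{CA(1+|y|+z)-z^2\}\le CA^2(1+|y|).
\]

(iii) The law does not depend on $t$ by Theorem~\ref{thm:invariance} and \eqref{eqn:markov}, so let $t=0$. Put $\beta=2\gamma/(1+\gamma)<1/2$, and use \eqref{eqn:shape} with the given $\gamma$. There is a variable $A\ge1+\Gamma$ with all moments such that $|h_0(x)-h_0(y)|\le A(|x-y|^\beta+|x-y|)$ for $y\in K$ and $x\in\R$. Since $\beta/(2-\beta)=\gamma$, for $y\in K$ and $s\le1$ we obtain
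\[
-CAs^\gamma\le h_s(y)-h_0(y)\le\sup_{z\ge0}\Big\{A(z^\beta+z)+CAs^\gamma(1+z)-\frac{z^2}{s}\Big\}\le CA^2s^\gamma.\qedhere
\]
\end{proof}

\section{Estimates at a Single Scale}\label{sec:scale}
For $f\in C(K)$ define the localized maxima
\begin{equation}\label{eqn:X}
X_i(f,\theta,t,s)=\max_{x\in K_i,\ y\in J_i}\{f(x)+\LL(x,t;y,t+s)+g_\theta(y)\},\qquad i=1,\dots,k,
\end{equation}
and their spread $S(f,\theta,t,s)=\max_{i,j}|X_i-X_j|$. In this section we bound from below the probability that $S$ is small. We first show that the $X_i$ are nearly independent. Independence of distant parts of the landscape over short times is also used in \cite{Dau}. We prove the quantitative form that we need.

\begin{lem}[Decoupling]\label{lem:decoupling}
Let $p\ge1$ and $s\in(0,1]$. Consider the restrictions of $\LL(\cdot,0;\cdot,s)$ to the squares $K_i\times K_i$, $i=1,\dots,k$. Their joint law is within $Cs^p$ in total variation of the product of their laws.
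\end{lem}
\begin{proof}
Let $\Pi$ be the geodesic from $(0,0)$ to $(0,1)$. For $0<r<1$ we have $\LL(0,0;0,1)=\LL(0,0;\Pi(r),r)+\LL(\Pi(r),r;0,1)$. So \eqref{eqn:shape} gives $\Pi(r)^2\le3\Gamma(1+|\Pi(r)|)^{1/2}$, and $\sup|\Pi|$ has all moments. Choose $w>0$ such that the closed $w$-neighbourhoods $K_i'$ of the $K_i$ are disjoint. By scaling, the geodesic from $(x,0)$ to $(x,s)$ reaches distance $w/2$ from $x$ with probability
\[
q_s=\P(s^{2/3}\sup|\Pi|\ge w/2)\le Cs^p.
\]

For large $n$, define $\LL_n^{s,i}$ on $K_i\times K_i$ as in \eqref{eqn:LPP}, allowing only paths whose rescaled positions all lie in $K_i'$. For different $i$ these functions use Brownian increments over disjoint intervals, so they are independent.

Write $K_i=[u_i,v_i]$. Rightmost optimal paths are ordered in the same way as their endpoints, since two crossing paths can exchange their pieces between crossings. Therefore $\LL_n^{s,i}=\LL_n^s$ on $K_i\times K_i$ whenever the rightmost optimal paths from $u_i$ to $u_i$ and from $v_i$ to $v_i$ stay in $K_i'$. By Theorem~\ref{thm:landscape}(iv), this fails with probability at most $2q_s+o(1)$ as $n\to\infty$.

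It follows that both the joint law of the restrictions of $\LL_n^s$ and the product of their laws are within $2kq_s+o(1)$ of the law of $(\LL_n^{s,i})_{i\le k}$. Total variation distance is lower semicontinuous under weak convergence. Letting $n\to\infty$ gives the bound $4kq_s$.
\end{proof}

\begin{lem}[Log-concavity]\label{lem:logconcave}
For deterministic $f,\theta,t,s$, the distribution function $F$ of $X_i(f,\theta,t,s)$ is log-concave.
\end{lem}
\begin{proof}
We may take $t=0$. Let $X^{(n)}$ be defined by \eqref{eqn:X} with $\LL_n^s$ in place of $\LL$, and let $F_n$ be its distribution function. The variable $X^{(n)}$ is a supremum of affine functionals of finitely many Brownian paths on a compact interval. It is thus a convex function of these paths, and it is continuous in the uniform norm. For $\lambda\in(0,1)$, as subsets of path space,
\[
\lambda\{X^{(n)}\le r\}+(1-\lambda)\{X^{(n)}\le r'\}\subset\{X^{(n)}\le\lambda r+(1-\lambda)r'\}.
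\]
Gaussian measures on separable Banach spaces are log-concave \cite{Bor}, so
\[
F_n(\lambda r+(1-\lambda)r')\ge F_n(r)^\lambda F_n(r')^{1-\lambda}.
\]
By Theorem~\ref{thm:landscape}(iv), $F_n\to F$ at continuity points of $F$, and $\limsup_nF_n\le F$ everywhere. Hence the inequality holds for $F$ when $r,r'$ are continuity points. Right continuity extends it to all $r,r'$.
\end{proof}

Log-concavity converts crude tail bounds into a lower bound on the density.

\begin{lem}\label{lem:minorization}
Let $A\ge1$ and let $F$ be a log-concave distribution function with
\[
1-Ae^{-r}\le F(r)\le\P(\chi\le2r+6),\qquad r\ge0.
\]
Put $r_0=\log(2A)$. There is $c_A>0$, depending only on $A$, such that $F(r')-F(r)\ge c_A(r'-r)$ whenever $r_0\le r<r'\le r_0+1$.
\end{lem}
\begin{proof}
We have $F(r_0)\ge1/2$ and $F(r_0+1)\le q:=\P(\chi\le2r_0+8)<1$. Choose $r_1>r_0+1$ with $1-Ae^{-r_1}\ge\sqrt q$. By concavity of $\log F$,
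\[
\frac{\log F(r')-\log F(r)}{r'-r}\ge\frac{\log F(r_1)-\log F(r_0+1)}{r_1-r_0-1}\ge\frac{\log(1/q)}{2(r_1-r_0-1)}.
\]
It remains to note that $F(r')-F(r)\ge F(r)(\log F(r')-\log F(r))$ and $F(r)\ge1/2$.
\end{proof}

The upper tail of $X_i$ depends on how flat the profile is near its maximum. We measure flatness at height scale $\sigma>0$ by
\[
W_\sigma(\varphi)=\sum_{i=1}^k\sum_{j\in\Z}\exp\Big(\sigma^{-1}\Big(\max_{K_i\cap[j\sigma^2,(j+1)\sigma^2]}\varphi-\max_{K_i}\varphi\Big)\Big),
\]
where empty intersections contribute zero. Directly from the definition,
\begin{equation}\label{eqn:W_stable}
W_\sigma(\psi)\le e^{2\|\varphi-\psi\|_K/\sigma}\,W_\sigma(\varphi).
\end{equation}

\begin{prop}\label{prop:one_scale}
Fix $\Lambda,p\ge1$. Let $0<\epsilon\le\sigma\le1$, $s\in[\sigma^3/8,\sigma^3]$, $t\ge0$ and $\theta\in\Theta'$. Let $f\in C(K)$ be deterministic, and suppose that $\varphi=f+g_\theta$ satisfies $\Delta(\varphi)\le3\sigma$ and $W_\sigma(\varphi)\le\Lambda$. Then
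\[
\P\big(S(f,\theta,t,s)\le\epsilon\big)\ge c(\epsilon/\sigma)^{k-1}-C\sigma^p,
\]
with constants that do not depend on $f,\theta,t,s,\sigma,\epsilon$.
\end{prop}
\begin{proof}
Take $t=0$ and put $Y_i=(X_i-\max_K\varphi)/\sigma$. We check the hypotheses of Lemma~\ref{lem:minorization} for the distribution function of $Y_i$. It is log-concave by Lemma~\ref{lem:logconcave}.

In \eqref{eqn:X}, let $x=y$ be a maximizer of $\varphi$ on $I_i$. This gives $Y_i\ge-3+\LL(x,0;x,s)/\sigma$. The last term has the law of $s^{1/3}\chi/\sigma$, and $s^{1/3}/\sigma\ge1/2$. Hence $\P(Y_i>r)\ge\P(\chi>2r+6)$ for $r\ge0$.

For the other bound, set
\[
\xi_j=\sigma^{-1}\sup\big\{\LL(x,0;y,s)+\ell|x-y|:\ x\in[j\sigma^2,(j+1)\sigma^2],\ y\in\R\big\}.
\]
By Theorem~\ref{thm:landscape}(ii), $\xi_j$ has the law of the left side of
\[
\sup_{x\in[0,1],\,y\in\R}\{\LL(x,0;y,s/\sigma^3)+\ell\sigma|x-y|\}\le\sup_{z\ge0}\{\Gamma(3+z)^{1/2}+\ell z-z^2\}\le C(1+\Gamma^{4/3}),
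\]
where we used \eqref{eqn:shape}. Since $4/3<3/2$, it follows that $\E e^{\xi_j}\le C$. Now use $f(x)+g_\theta(y)\le\varphi(x)+\ell|x-y|$ in \eqref{eqn:X}, and split the range of $x$ into the intervals $[j\sigma^2,(j+1)\sigma^2]$. This gives $\E e^{Y_i}\le CW_\sigma(\varphi)\le C\Lambda$. So $\P(Y_i>r)\le Ae^{-r}$ with a constant $A\ge1$ common to all $i$.

Put $\eta=\epsilon/\sigma\le1$. The interval $(r_0,r_0+1]$ of Lemma~\ref{lem:minorization} contains at least $1/(2\eta)$ disjoint intervals of the form $(r,r+\eta]$. Each $Y_i$ falls in each of them with probability at least $c_A\eta$. Under the product of the laws of the $Y_i$, all $k$ variables therefore fall in a common one with probability at least $(c_A\eta)^k/(2\eta)$. Lemma~\ref{lem:decoupling} transfers this bound to the joint law at a cost $Cs^p\le C\sigma^p$.
\end{proof}

\section{The Study of Ties}\label{sec:ties}
To apply Proposition~\ref{prop:one_scale} at a random time, we must show that its flatness hypothesis holds at many scales whenever the process is near a tie.

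\begin{defn}
A function $\varphi\in C(K)$ is \emph{$(N,\Lambda)$-regular} if $W_{2^{-n}}(\varphi)\le\Lambda$ for at least $N/2$ of the integers $n\in(N,2N]$.
\end{defn}

We begin with a fixed time.

\begin{lem}\label{lem:static}
There are constants $\Lambda_0\ge1$ and $c_1>0$ such that, for all $\theta\in\Theta'$, $\eta>0$ and integers $N\ge1$,
\begin{gather}
\mu\big(f:D(f+g_\theta)\le\eta\big)\le C\eta^{k-1},\label{eqn:static}\\
\mu\big(f:D(f+g_\theta)\le\eta,\ f+g_\theta\text{ is not }(N,\Lambda_0)\text{-regular}\big)\le C\eta^{k-1}e^{-c_1N}.\label{eqn:static_irregular}
\end{gather}
\end{lem}
\begin{proof}
Let $\mathcal G$ be generated by the increments of $f$ within each $K_i$. Let $G_i$ be the increment of $f$ across the gap between $K_i$ and $K_{i+1}$. The variables $G_1,\dots,G_{k-1}$ are independent nondegenerate Gaussians, independent of $\mathcal G$. The difference $\max_{J_{i+1}}(f+g_\theta)-\max_{J_i}(f+g_\theta)$ is $G_i$ plus a $\mathcal G$-measurable variable. Hence
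\[
\mu\big(D(f+g_\theta)\le\eta\mid\mathcal G\big)\le C\eta^{k-1},
\]
which proves \eqref{eqn:static}. Regularity of $f+g_\theta$ is $\mathcal G$-measurable. For \eqref{eqn:static_irregular} it therefore suffices to show that regularity fails with probability at most $Ce^{-cN}$.

By the Cauchy--Schwarz inequality, a bound of this form survives any change of measure whose density is bounded in $L^2$. We make two such changes. First, the Cameron--Martin theorem lets us assume $g_\theta=0$, uniformly in $\theta\in\Theta'$. Second, let $x_i$ be the maximizer of $f$ on $K_i$. Given $x_1,\dots,x_k$, the $2k$ processes $u\mapsto(f(x_i)-f(x_i\pm u))/\sqrt2$, run up to the ends of the $K_i$, are independent Brownian meanders \cite{Den}. A meander of length $l$ has density $\sqrt{\pi l/2}/R(l)$ with respect to a three-dimensional Bessel process $R$ started at zero \cite{Imh}. The second moment of this density is $\pi/2$ for every $l$. So we may replace the meanders by initial segments of $2k$ independent Bessel processes.

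For one such process put $\underline R(u)=\inf_{v\ge u}R(v)$ and
\[
V_n=4^n\int_0^\infty\exp(-2^n\underline R(u))\,du.
\]
Take $\sigma=2^{-n}$ and choose a grid interval of length $\sigma^2$ containing $x_i$. The $j$th grid interval on either side of it is at distance at least $(j-1)\sigma^2$ from $x_i$. Since $\underline R$ is nondecreasing, comparing sums with integrals shows that $W_{2^{-n}}(f)$ is at most $3k$ plus the sum of the $2k$ variables $V_n$.

By Pitman's theorem \cite{Pit}, $\underline R$ has the law of the running maximum of a standard Brownian motion. So the time it spends in $[2^{-q},2^{1-q})$ equals $4^{-q}\zeta_q$, where the $\zeta_q$, $q\in\Z$, are independent copies of the Brownian hitting time of $1$. In particular $\P(\zeta_q>u)\le u^{-1/2}$, and
\[
V_n\le\sum_{q\in\Z}4^{n-q}\exp(-2^{n-q})\zeta_q\le C_1\sum_{q\in\Z}4^{-|n-q|}\zeta_q
\]
for an absolute constant $C_1$. Given $\lambda\ge1$, say that $q$ \emph{spoils} $n$ if $\zeta_q>\lambda2^{|n-q|}$. If no $q$ spoils $n$, then $V_n\le3C_1\lambda$.

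Let $Z_q$ be the number of integers spoiled by $q$. The $Z_q$ are independent and identically distributed, each is zero or odd, and $\P(Z_q\ge2j+1)\le\lambda^{-1/2}2^{-j/2}$ for $j\ge0$. They have an exponential moment, and we can fix $\lambda$ so that $\E Z_q\le1/(24k)$. Chernoff's bound gives
\[
\P\Big(\sum_{q=1}^{3N}Z_q>\frac N{4k}\Big)\le e^{-cN}.
\]
The probability that some $q\notin[1,3N]$ spoils some $n\in(N,2N]$ is at most $2\sum_{j>N}2^{-j/2}$. Thus, outside an event of probability $Ce^{-cN}$, the $2k$ Bessel processes together spoil at most $N/2$ integers in $(N,2N]$. The claim follows with $\Lambda_0=3k+6kC_1\lambda$.
\end{proof}

Because $k=m+4$ is critical, any exponential gain in \eqref{eqn:static_irregular} is enough to pass from a fixed time to all times. Put $\Lambda_1=e^4\Lambda_0$.

\begin{lem}\label{lem:dynamic}
For each $N\ge1$ there is an event $E_N$ with $\P_\mu(E_N)\le Ce^{-cN}$ outside of which the following holds. For every $(t,\theta)\in[0,1]\times\Theta$ with $D(h_t+g_\theta)\le4^{-N}$, the function $h_t+g_\theta$ is $(N,\Lambda_1)$-regular.
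\end{lem}
\begin{proof}
Put $\eta=4^{-N}$. Fix $\kappa>0$ with $4^\kappa<e^{c_1}$, and then $\gamma<1/3$ with $\gamma(3+\kappa)>1$. Let $\delta=\eta^{3+\kappa}$. Form a grid from the multiples of $\delta$ in $[0,1]$ and an $(\eta/\ell)$-net of $\Theta$ with at most $C\eta^{-m}$ points.

The quantity $\eta\delta^{-\gamma}$ is a negative power of $\eta$. By Lemma~\ref{lem:apriori}(iii) and a union bound, outside an event of probability $C\eta$ we have $H_{t'}\le\eta\delta^{-\gamma}$ at all grid times $t'$. Then every $(t,\theta)\in[0,1]\times\Theta$ has a grid point $(t',\theta')$ with
\[
\|(h_t+g_\theta)-(h_{t'}+g_{\theta'})\|_K\le2\eta.
\]
Suppose the conclusion fails at $(t,\theta)$. Then $D(h_{t'}+g_{\theta'})\le5\eta$. Since $\eta\le2^{-n}$ for $n\le2N$, \eqref{eqn:W_stable} also shows that $h_{t'}+g_{\theta'}$ is not $(N,\Lambda_0)$-regular. By Theorem~\ref{thm:invariance} and \eqref{eqn:static_irregular}, such a grid point exists with probability at most
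\[
C\eta^{-3-\kappa-m}\,\eta^{k-1}e^{-c_1N}=C\,4^{\kappa N}e^{-c_1N}.\qedhere
\]
\end{proof}

For an open or closed set $U\subset C(K)$ that is invariant under adding constants, define
\[
\capac(U)=\P_\mu\big(h_t\in U\text{ for some }t\in(0,1]\big).
\]
For a conservative symmetric diffusion with an invariant probability measure, this hitting probability is comparable to the Dirichlet form capacity used in \cite{IL}. Here it serves as the definition.

\begin{thm}[Logarithmic Capacity Bound]\label{thm:capacity}
For $0<\epsilon\le1/2$ the sets in \eqref{eqn:tie_set} satisfy
\[
\capac(U_\epsilon)\le\frac{C}{\log(1/\epsilon)}.
\]
In particular $\capac(B)=0$.
\end{thm}
\begin{proof}
By monotonicity it suffices to take $\epsilon=4^{-N}$ with $N$ large. Let $U'$ be the set of $f\in C(K)$ for which there is $\theta_0\in\Theta$ such that $\Delta(f+g_{\theta_0})<\epsilon$ and $f+g_{\theta_0}$ is $(N,\Lambda_1)$-regular. Since $\Theta$ is compact, $U'$ is a countable union of closed sets. Define the occupation variables
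\[
O=\int_{\Theta'}\int_0^2 1_{\{D(h_t+g_\theta)\le\epsilon\}}\,dt\,d\theta,\qquad
O(f,t)=\int_{\Theta'}\int_0^{8^{-N}}1_{\{S(f,\theta,t,s)\le\epsilon\}}\,ds\,d\theta.
\]
Theorem~\ref{thm:invariance} and \eqref{eqn:static} give
\begin{equation}\label{eqn:mean_occupation}
\E_\mu O\le C\epsilon^{k-1}.
\end{equation}

We claim that starting from $U'$ gains a factor $N$:
\begin{equation}\label{eqn:potential}
\E\,O(f,t)\ge cN\epsilon^{k-1},\qquad f\in U',\ t\ge0.
\end{equation}
Fix $f\in U'$ and a corresponding $\theta_0$. Let $\sigma=2^{-n}$, where $n\in(N,2N]$ and $W_\sigma(f+g_{\theta_0})\le\Lambda_1$. Then $\epsilon\le\sigma\le\epsilon^{1/2}$. Consider the region
\[
Q_n=\{(s,\theta):\ \sigma^3/8<s\le\sigma^3,\ |\theta-\theta_0|\le\sigma/\ell\}\subset(0,8^{-N}]\times\Theta'.
\]
Its volume is $c\sigma^{m+3}=c\sigma^{k-1}$. On $Q_n$ we have $\|g_\theta-g_{\theta_0}\|_K\le\sigma$, so $\Delta(f+g_\theta)\le3\sigma$ and $W_\sigma(f+g_\theta)\le e^2\Lambda_1$. Apply Proposition~\ref{prop:one_scale} with $p=2k$. The error term is at most $C\epsilon^k$, which for large $N$ is less than half of the main term. So $Q_n$ contributes at least
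\[
c\,\sigma^{k-1}(\epsilon/\sigma)^{k-1}=c\,\epsilon^{k-1}
\]
to $\E\,O(f,t)$. The regions $Q_n$ are disjoint and there are at least $N/2$ of them. This proves \eqref{eqn:potential}.

Let $\mathcal S\subset(0,1]$ be finite, and let $\tau$ be the first $t\in\mathcal S$ with $h_t\in U'$, or $\infty$ if there is none. The landscape after time $t$ is independent of the pair consisting of $h_t$ and the event $\{\tau=t\}$. Summing \eqref{eqn:potential} over the values of $\tau$ gives
\[
\E_\mu\big[O(h_\tau,\tau);\ \tau<\infty\big]\ge cN\epsilon^{k-1}\,\P_\mu(\tau<\infty).
\]

Now suppose that $M\le c_08^N$. For $y\in J_i$ the interval $[y-\rho,y+\rho]$ lies in $K_i$. Lemma~\ref{lem:localization} and \eqref{eqn:markov} therefore give
\[
X_i(h_t,\theta,t,s)=\max_{J_i}(h_{t+s}+g_\theta),\qquad 0\le t\le1,\ 0<s\le8^{-N}.
\]
So on this event $\tau<\infty$ implies $O(h_\tau,\tau)\le O$. In any case $O(f,t)$ is bounded by the volume of $\Theta'$. By Lemma~\ref{lem:apriori}(ii), $\P_\mu(M>c_08^N)\le C\epsilon^{k-1}$. Together with \eqref{eqn:mean_occupation} we obtain
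\[
cN\epsilon^{k-1}\,\P_\mu(\tau<\infty)\le C\epsilon^{k-1}.
\]

Since $D\le\Delta$, outside $E_N$ every visit to $U_\epsilon$ during $[0,1]$ is a visit to $U'$. Hence
\[
\P_\mu(h_t\in U_\epsilon\text{ for some }t\in\mathcal S)\le\frac CN+Ce^{-cN},
\]
uniformly in $\mathcal S$. Let $\mathcal S$ increase to a dense subset of $(0,1]$. The set $U_\epsilon$ is open, and $t\mapsto h_t|_K$ is continuous by Lemma~\ref{lem:apriori}(i), which applies to $\mu$-almost every $h_0$. The left side thus increases to $\capac(U_\epsilon)$.
\end{proof}

Absolute continuity now turns zero capacity into polarity.

\begin{thm}[No Critical Ties]\label{thm:no_ties}
Let Assumption~\ref{ass:inputs} hold. Almost surely, there is no $(t,\theta)\in(0,\infty)\times\R^m$ for which $h_t+g_\theta$ takes the same value at $m+4$ distinct local maximizers, strict or not.
\end{thm}
\begin{proof}
We first show that, almost surely, $h_t\notin B$ for all $t>0$. Choose $R$ such that $[-R,R]$ contains the $\rho$-neighbourhood of $K$. For $t\ge0$ and an integer $a\ge1$, let $A_{t,a}$ be the event that
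\begin{enumerate}[label=(\roman*)]
\item $|h_t(x)-h_t(0)|\le a(1+x^2)$ for $|x|\le R$, and $\Gamma_t\le a$;
\item for some $s\in(0,c_0/(2a)]$, the function $y\mapsto\max_{|x-y|\le\rho}\{h_t(x)+\LL(x,t;y,t+s)\}$ on $K$ belongs to $B$.
\end{enumerate}
This event is determined by two independent objects: the restriction of $h_t-h_t(0)$ to $[-R,R]$, and the landscape after time $t$, shifted to start at time zero. The measurable condition imposed on this pair does not depend on $t$.

Under $\P_\mu$, let $G$ be the event that $|h_0(\pm x)-h_0(\pm R)|\le1+x^2$ for all $x\ge R$ and both signs. It has positive probability and is independent of $A_{0,a}$. On $A_{0,a}\cap G$ we have $\|h_0\|_*\le2a$. By Lemma~\ref{lem:localization} the function in (ii) is then $h_s|_K$. Therefore
\[
\P_\mu(A_{0,a})\,\P_\mu(G)\le\capac(B)=0.
\]
Theorem~\ref{thm:abs_continuity} now gives $\P(A_{t,a})=0$ for the given initial condition $h_0$ and every $t>0$.

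Suppose that $h_{t_*}\in B$ for some $t_*>0$. By Lemma~\ref{lem:apriori}(i) and \eqref{eqn:shape}, some integer $a$ bounds $\|h_t\|_*$ and $\Gamma_t$ on $[t_*/2,t_*]$. Choose a rational $t\in[t_*/2,t_*)$ with $t_*-t\le c_0/(2a)$. By Lemma~\ref{lem:localization} and \eqref{eqn:markov}, the event $A_{t,a}$ occurs. There are countably many such events and each is null, so almost surely $B$ is never visited.

Finally, suppose that $h_t+g_\theta$ has local maximizers $y_1<\dots<y_k$ with common value $v$. Choose intervals $I_i\ni y_i$ with rational endpoints and a rational $\rho$, all so small that the $K_i$ are disjoint and $h_t+g_\theta\le v$ on $K$. Let $\Theta$ be a centred ball of integer radius containing $\theta$. Then $\Delta(h_t+g_\theta)=0$, so $h_t\in B$ for these data. A union over the countably many choices of data completes the proof.
\end{proof}

\section{Maximizers, Polymers and Majorants}\label{sec:applications}
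Taking $m=0$ and $g=0$ answers the question left open in \cite{CHHM,Dau}.

\begin{cor}\label{cor:T4}
Let $h_0$ satisfy Assumption~\ref{ass:inputs}. Almost surely, $h_t$ has at most three maximizers for every $t>0$. In particular $\mathcal T_4=\emptyset$.
\end{cor}

\begin{eg}[Point-to-Line Polymers]
Let $h_0$ be the narrow wedge, equal to $0$ at the origin and $-\infty$ elsewhere. Then $h_t=\LL(0,0;\cdot,t)$, and its maximizers are the endpoints of the optimal paths from the origin to the line $\R\times\{t\}$. By \cite{Dau}, there are three such endpoints for a dense set of $t$. With Corollary~\ref{cor:T4} we conclude that, almost surely, the largest number of endpoints seen during any nonempty open time interval is exactly three. The same holds for every initial condition satisfying both Assumption~\ref{ass:inputs} and the hypotheses of \cite{Dau}.
\end{eg}

\begin{eg}[Concave and Polynomial Majorants]
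Let $g_\theta(y)=-\sum_{j=1}^m\theta_jy^j$. If a polynomial $\theta_0+\sum_{j=1}^m\theta_jy^j$ lies above $h_t$, its contact points with $h_t$ are maximizers of $h_t+g_\theta$. So almost surely, at all times, every polynomial of degree at most $m$ lying above $h_t$ touches it in at most $m+3$ points. The case $m=1$ shows that, when $h_t$ has a finite least concave majorant, no linear piece of the majorant ever contains five points of the graph of $h_t$.
\end{eg}

\section{Conclusion}\label{sec:conclusion}
We have shown that the set of fourfold ties has zero capacity for the KPZ fixed point, and deduced that it is polar. Together with \cite{Dau} this determines which numbers of maximizers occur. The capacity bound has the same logarithmic form as that for a tube around a set of codimension two under a nondegenerate diffusion, which is the geometry of the triple collisions in \cite{IL}.

The argument gives only upper bounds on hitting probabilities. We expect the rate in Theorem~\ref{thm:capacity} to be sharp when $m=0$, and the number $m+3$ to be attained by polynomial tilts when $m\ge1$. Neither statement is proved here. A second moment proof would need an upper bound to complement Proposition~\ref{prop:one_scale}. Also, the rate is obtained only for the stationary process. Theorem~\ref{thm:abs_continuity} transfers null events to other initial conditions, but it does not transfer rates.

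It is natural to ask, finally, whether for $j=2,3$ a compact set of times meets $\mathcal T_j$ with positive probability exactly when it has positive Riesz capacity of order $(j-1)/3$. Every subset of the line has zero capacity of order one, so Corollary~\ref{cor:T4} is the case $j=4$ of such a criterion.

\end{document}
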